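# The prevalent multifractal spectrum of an arbitrary Besov space of generalized smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loosveldt and Nicolay computed the prevalent spectrum of generalized $L^p$ exponents in $B^\sigma_{r,s}$ under a subcriticality condition and a compatibility condition. We remove both and assume only that the space consists of locally $L^p$ functions. In the critical case a different formula appears, in which the slope of the spectrum depends on $s$ and on the logarithmic smoothness. We also find, on a single prevalent set, the dimension of the set of points with a prescribed exact modulus of smoothness. In the subcritical case we prove a zero–full law for Hausdorff measures.

## 1. Setting and known results

Let $p,q,r,s\in[1,\infty]$. A positive sequence $\sigma=(\sigma_j)_{j\ge0}$ is *admissible* if $\sigma_{j+1}\asymp\sigma_j$. Its lower Boyd index $\underline s(\sigma)$ is the supremum of the $u$ such that $\sigma_{j+k}/\sigma_j\ge c2^{ku}$ for all $j,k\ge0$. The upper index $\overline s(\sigma)$ is defined symmetrically. Write $f=\sum_{k\ge0}f_k$ for a Littlewood–Paley decomposition on $\mathbb R^d$. The space $B=B^\sigma_{r,s}$ has norm
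$$\|f\|_B=\big\|(\sigma_k\|f_k\|_r)_k\big\|_{\ell^s}.$$

A Borel set $\mathcal G\subset B$ is *prevalent* if there is a random element $F$ with compactly supported law such that, for each $f_0\in B$, almost surely $f_0+F\in\mathcal G$. Supersets of such sets are also called prevalent. Countable intersections of prevalent sets are prevalent [9].

A *modulus* is an admissible sequence $\gamma$ with $\underline s(\gamma)>-d/p$, as in [13]. Put $Q(x,\ell)=x+(-\ell,\ell)^d$. For an integer $M\ge0$ with $M>\overline s(\gamma)$, let
$$O_jf(x)=2^{jd/p}\inf_{\deg P<M}\|f-P\|_{L^p(Q(x,2^{-j}))}.$$
We write $f\in T^\gamma_{p,q}(x)$ if $(\gamma_jO_jf(x))_j\in\ell^q$. By Whitney's theorem, these are the pointwise spaces of [13]. Define the *singular set* and the *exact set* by
$$S_q(f,\gamma)=\{x:f\notin T^\gamma_{p,q}(x)\},\qquad X(f,\gamma)=\{x:0<\limsup_j\gamma_jO_jf(x)<\infty\}.$$
Neither depends on $M$ (see §3.1).

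A *scale* is a family of moduli $(\gamma^{(h)})_{h>h_-}$ such that $\gamma^{(h)}_j/\gamma^{(h')}_j\to0$ for $h<h'$, and $\sup_{h\le h'}\overline s(\gamma^{(h)})<\infty$ for each $h'$. Set
$$h_f(x)=\sup\{h:f\in T^{\gamma^{(h)}}_{p,q}(x)\},\qquad D_f(h)=\dim_H\{x:h_f(x)=h\},$$
with $\sup\emptyset=h_-$ and $\dim_H\emptyset=-\infty$. The *ordinary scale* is $\gamma^{(h)}_j=2^{jh}$, $h>-d/p$. It gives the Calderón–Zygmund $p$-exponent, which is the Hölder exponent when $p=\infty$.

**Known results.** In classical subcritical spaces, the generic Hölder spectrum is due to Jaffard [10] for Baire category and to Fraysse and Jaffard [8] for prevalence. Fraysse [7] treated $p$-exponents. To my knowledge, the best result for $B^\sigma_{r,s}$ is the main theorem of Loosveldt and Nicolay [13]. It assumes:

* $s\le q$;
* subcriticality: $\underline s(\sigma)>(d/r-d/p)_+$;
* compatibility: the two Boyd indices of $\gamma^{(h)}/\sigma$ have a common value $\zeta(h)$, continuous and increasing in $h$.

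It concludes that a prevalent $f$ has $D_f(h)=d+r\zeta(h)$ on $[\zeta^{-1}(-d/r),\zeta^{-1}(0)]$. Compatibility excludes the ordinary scale whenever the Boyd indices of $\sigma$ differ. Without it, [13] gives only an upper bound in terms of $\overline s(\gamma^{(h)}/\sigma)$.

At critical indices, Jaffard and Meyer [12] found Baire-generic Hölder spectra in $B^{d/r}_{r,s}$, and Moussa [15] studied the $L^2$ regularity of infinitely sparse wavelet series. The sequel [14] to [13] concerns prevalence in the pointwise spaces themselves. Barral and Seuret [1] and Rible [16] treat generic Hölder spectra for spatially inhomogeneous weights. That is a different extension, and it is not pursued here.

## 2. Results

Put $v=\max(p,r)$, $\kappa=d/r-d/v$ and $\beta_k=2^{k\kappa}/\sigma_k$. Let
$$e_0=\begin{cases}1&\text{if }p=\infty,\\ p&\text{if }r<p<\infty,\\ \min(r,2)&\text{if }p\le r,\ p<\infty,\end{cases}\qquad e=\min(e_0,s),\qquad \frac1t=\frac1e-\frac1s .$$
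Our standing assumption is $B\subset L^p_{\rm loc}$, without which the exponents are not defined. It is equivalent to $\beta\in\ell^t$ (see §3, and [3] for $p=1$).

**Theorem 1 (the ordinary exponent).** Let
$$\sigma_*=\liminf_j\frac{\log_2\sigma_j}{j},\qquad b=\sup\{1/u:0<u\le\infty,\ \beta\in\ell^u\},\qquad \frac1\rho=\min\Big(\frac1r,\frac1s+b\Big),$$
and $h_0=\sigma_*-d/r$. If $r<\infty$, a prevalent $f\in B$ satisfies, for the ordinary scale,
$$D_f(h)=\rho\,(h-h_0)\qquad\text{for all }h\in[h_0,h_0+d/\rho].$$
No other exponent occurs, and $h_f=h_0+d/\rho$ almost everywhere. If $r=\infty$, a prevalent $f$ has $h_f\equiv\sigma_*$.

For example, let $r<p<\infty$ and $s\le p$. In the classical space $B^{d/r-d/p}_{r,s}$ the slope is $\max(r,s)$. Next take $d=r=1$, $p=s=2$ and $\sigma_j=2^{j/2}(1+j)^b$ with $0\le b\le1/2$. Then the almost everywhere exponent is $b$, so a logarithmic change in $\sigma$ changes the pointwise regularity by a power.

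For general moduli, let $\beta^*_{j,n}$ be the decreasing rearrangement of $(\beta_k)_{k\ge j}$. That is, $\beta^*_{j,n}$ is the supremum of $\min_{k\in I}\beta_k$ over sets $I$ of $n$ integers $k\ge j$. Put $a=(1/r-1/e)_+$ and, for real $N\ge1$,
$$\Phi_j(N)=\big\|(\min(n,N)^a\beta^*_{j,n})_{n\ge1}\big\|_{\ell^t},\qquad \Omega_j(N)=2^{jd/v}N^{-1/r}\Phi_j(N).$$
We will show that, up to powers of $j$, $\Omega_j(N)$ is the largest oscillation that a function of norm one can have on each of $N$ cubes of side $2^{-j}$. We have $\beta_j\le\Phi_j(N)\le N^a\|\beta\|_t$ and $\Omega_{j+1}(N)\asymp\Omega_j(N)$. Moreover,
$$(N'/N)^{1/r-a}\le\Omega_j(N)/\Omega_j(N')\le(N'/N)^{1/r}\qquad(N\le N').\tag{1}$$
Define
$$Z_\gamma(\alpha)=\limsup_j\ j^{-1}\log_2\big(\gamma_j\Omega_j(2^{j\alpha})\big),\qquad\alpha\ge0.$$
If $r<\infty$, then $1/r-a>0$. By (1), $Z_\gamma$ is then continuous and strictly decreases to $-\infty$. Let $\delta(\gamma)$ be its zero, and put $\delta(\gamma)=-\infty$ if $Z_\gamma(0)<0$.

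**Theorem 2 (all moduli at once).** There is a prevalent set $\mathcal G\subset B$ such that the following hold for every $f\in\mathcal G$, every modulus $\gamma$, every $q$ and every nonempty open set $U$.

(a) If $Z_\gamma(0)<0$, then $S_q(f,\gamma)=\emptyset$. If $Z_\gamma(d)>0$, then $S_q(f,\gamma)=\mathbb R^d$.

(b) If $r<\infty$, then $\dim_HS_q(f,\gamma)\le\delta(\gamma)$.

(c) If $r<\infty$ and $0<\delta(\gamma)<d$, then both $X(f,\gamma)\cap U$ and $S_q(f,\gamma)\cap U$ have Hausdorff dimension $\delta(\gamma)$ and packing dimension $d$.

**Theorem 3 (all scales at once).** Let $r<\infty$ and $f\in\mathcal G$. Take any scale and any $q$, and write $\delta(h)=\delta(\gamma^{(h)})$, a nondecreasing function. Let $h\ge h_-$.

(a) If $\delta(h')=-\infty$ for some $h'>h$, or $\delta(h')>d$ for some $h'<h$, then $\{h_f=h\}$ is empty.

(b) If $\delta(h')>0$ for all $h'>h$, and $\delta(h+)<d$, then $\{h_f=h\}$ has Hausdorff dimension $\delta(h+)$ and packing dimension $d$ in every nonempty open set.

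(c) If $\delta<d$ to the left of $h$ and $\delta>d$ to the right of $h$, then $h_f=h$ almost everywhere.

These cases cover every $h$, except possibly those in the closure of an open interval on which $\delta\equiv0$ or $\delta\equiv d$.

In the subcritical case $\underline s(\sigma)>\kappa$ we have $\beta^*_{j,n}\le C2^{-cn}\beta_j$, so $\Phi_j(N)\asymp\beta_j$. Hence
$$\delta(\gamma)=d+r\limsup_j\ j^{-1}\log_2(\gamma_j/\sigma_j)$$
whenever the right side is nonnegative. Under compatibility this is $d+r\zeta(h)$, and we recover the theorem of [13], without the restriction $s\le q$. In general the limsup can be smaller than the upper Boyd index, so the upper bound of [13] is not sharp.

In the subcritical case we can also determine Hausdorff measures.

**Theorem 4 (zero–full law).** Let $r<\infty$ and $\underline s(\sigma)>\kappa$, and fix $q$ and a modulus $\gamma$. Let $\psi:(0,1]\to(0,\infty)$ be continuous and nondecreasing, with $\psi(x)/x^d$ nonincreasing and $\sum_j\psi(2^{-j})<\infty$. Put
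$$w_j=\frac{\gamma_j}{\sigma_j}\big(2^{jd}\psi(2^{-j})\big)^{1/r},\qquad \frac1\tau=\Big(\frac1{\min(q,r)}-\frac1s\Big)_+ .$$
If $w\in\ell^\tau$, then $\mathcal H^\psi(S_q(f,\gamma))=0$ for every $f\in B$. Otherwise, a prevalent $f$ satisfies $\mathcal H^\psi(S_q(f,\gamma)\cap U)=\mathcal H^\psi(U)$ for all open $U$.

To my knowledge, the statement on exact sets and Theorem 4 are new even for classical Besov spaces. They are analogues of results of Bugeaud [2] on exact approximation order and of Durand [5] on random processes.

The main device is a probe made of pulses with random *positions*, in the spirit of lacunary wavelet series [11]. Random amplitudes, as used in [8, 13], give lower bounds for oscillations. Random positions also give matching upper bounds, because most pulses fall where the rest of the function is small.

## 3. The oscillation profile

Dyadic cubes are closed, and $\Lambda_j$ denotes the set of those of side $2^{-j}$. For $\lambda\in\Lambda_j$, put $o_\lambda(f)=\sup_{x\in\lambda}O_jf(x)$.

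### 3.1. Elementary facts

The map $f\mapsto O_jf(x)$ is a seminorm. By inclusion of cubes,
$$|x-y|_\infty\le2^{-k}\ \Longrightarrow\ O_kf(x)\le2^dO_{k-1}f(y).\tag{2}$$
Let $R,R'$ be cubes of side $\ell$ at distance at most $4\ell$. Polynomials of degree less than $M$ satisfy $\|P\|_{L^p(R')}\le C\|P\|_{L^p(R)}$. So there is $c_0>0$ such that
$$u=0\text{ on }R\ \Longrightarrow\ \inf_{\deg P<M}\|u-P\|_{L^p(R\cup R')}\ge c_0\|u\|_{L^p(R')}.\tag{3}$$

To see that the choice of $M$ is immaterial, display it as a superscript. Let $P_k$ be a best approximant of degree at most $M$ on $Q(x,2^{-k})$. The coefficients of degree $M$ of $P_{k+1}-P_k$ are bounded by $C2^{kM}O^{M+1}_kf(x)$. Therefore
$$O_j^{M+1}f(x)\le O^M_jf(x)\le C2^{-jM}\Big(C_{f,x}+\sum_{k\le j}2^{kM}O_k^{M+1}f(x)\Big).$$
For $M>\overline s(\gamma)$, Young's inequality now shows that membership of $(\gamma_jO^M_jf(x))_j$ in $\ell^q$, and its convergence to zero, do not depend on $M$.

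From now on we take $M>\max(0,\overline s(\sigma))$.

### 3.2. Upper bound

Assume $\beta\in\ell^t$. We use the classical embeddings [17]
$$B^{d/r}_{r,1}\hookrightarrow L^\infty,\qquad B^{d/r-d/p}_{r,p}\hookrightarrow L^p\ \ (r<p<\infty),\qquad B^0_{r,\min(r,2)}\hookrightarrow L^r\ \ (r<\infty).$$
Unless $p<r=\infty$, they give
$$\Big\|\sum_{k\ge1} g_k\Big\|_v\le C\big\|(2^{k\kappa}\|g_k\|_r)_k\big\|_{e}\tag{4}$$
for functions $g_k$ with Fourier support in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$.

For $f\in B$, set $\epsilon_k=\sigma_k\|f_k\|_r$ and $y_k=\beta_k\epsilon_k$. By Hölder's inequality, $y\in\ell^e$. Fix a Schwartz function $\phi$ with $|\phi|\ge1$ on $[-1,2]^d$ and with Fourier support in $\{|\xi|\le1/4\}$. For $j\ge1$ and $\lambda=2^{-j}(z+[0,1]^d)\in\Lambda_j$, put
$$\phi_\lambda=\phi(2^j\cdot-z),\qquad y_{k,\lambda}=2^{k\kappa}\|\phi_\lambda f_k\|_r.$$
For a set $I$ of integers $k\ge j$, let $f_I=\sum_{k\in I}f_k$. Applying (4) to the functions $\phi_\lambda f_k$, and using the decay of $\phi$, gives
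$$o_\lambda(f_I)\le C2^{jd/v}\|(y_{k,\lambda})_{k\in I}\|_e,\qquad \|(y_{k,\lambda})_{\lambda\in\Lambda_j}\|_r\le Cy_k.\tag{5}$$
If $p<r=\infty$, then (5) holds with $y_{k,\lambda}=y_k$. Indeed, with $p_1=\max(p,2)$, use $B^0_{p_1,2}\hookrightarrow L^{p_1}$ and $\|\phi_\lambda f_k\|_{p_1}\le C2^{-jd/p_1}\|f_k\|_\infty$.

These estimates also show that $B\hookrightarrow L^p_{\rm loc}$, and that $B$ consists of continuous functions when $p=\infty$. Consequently $O_jf(x)$ is jointly continuous in $(f,x)$.

For $f_{<j}=\sum_{k<j}f_k$, Taylor's formula and Nikolskii's inequality give
$$o_\lambda(f_{<j})\le C2^{-jM}\|\phi_\lambda\nabla^Mf_{<j}\|_\infty\le C2^{-jM+jd/r}\|\phi_\lambda\nabla^Mf_{<j}\|_r.$$
By Bernstein's inequality and $M>\overline s(\sigma)$,
$$\|(o_\lambda(f_{<j}))_{\lambda\in\Lambda_j}\|_r\le C2^{jd/r}\sum_{k<j}2^{(k-j)M}\|f_k\|_r\le C2^{jd/v}\beta_j\|f\|_B.\tag{6}$$

**Proposition 5.** For $j\ge1$ and $1\le N\le2^{jd}$, fewer than $N$ cubes $\lambda\in\Lambda_j$ satisfy $o_\lambda(f)>Cj\,\Omega_j(N)\|f\|_B$.

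*Proof.* We split $f$ into at most three parts and apply Chebyshev's inequality to each, allowing fewer than $N/3$ exceptional cubes. The part $f_{<j}$ is handled by (6), because $\beta_j\le\Phi_j(N)$.

If $e\le r$, then $a=0$. By (5) and Minkowski's inequality,
$$\|(o_\lambda(f-f_{<j}))_\lambda\|_r\le C2^{jd/v}\|(y_k)_{k\ge j}\|_e\le C2^{jd/v}\Phi_j(N)\|f\|_B,$$
which suffices.

Now let $e>r$, so that $1/r=a+1/e$. Let $y^*$ and $\epsilon^*$ be the decreasing rearrangements of $(y_k)_{k\ge j}$ and $(\epsilon_k)_{k\ge j}$. Since $y^*_{2n}\le y^*_{2n-1}\le\beta^*_{j,n}\epsilon^*_n$, Hölder's inequality gives
$$V:=\|(\min(n,N)^ay_n^*)_n\|_e\le C\Phi_j(N)\|f\|_B.$$
Let $I$ index the $\lfloor N\rfloor$ largest $y_k$ with $k\ge j$, and let $I'$ index the others. Then
$$\|y1_I\|_r\le(1+\log N)^aV\le CjV,\qquad\|y1_{I'}\|_e\le N^{-a}V.$$
By (5) and $\ell^r\subset\ell^e$,
$$\|(o_\lambda(f_I))_\lambda\|_r\le Cj2^{jd/v}V,\qquad\|(o_\lambda(f_{I'}))_\lambda\|_e\le C2^{jd/v}N^{-a}V.$$
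Apply Chebyshev's inequality in $\ell^r$ and $\ell^e$ respectively, and note that $N^{-a-1/e}=N^{-1/r}$. ∎

### 3.3. Lower bound

Fix a large integer $L$ and a function $\chi=\Delta^L\chi_0$, where $\chi_0\in C_c^\infty((-\frac12,\frac12)^d)$ and $\chi(0)=1$. The *atom* of the cube with centre $z$ and side $2^{-k}$ is $\chi(2^k(\cdot-z))$. A *$k$-block* is a finite linear combination of atoms of non-overlapping cubes of side $2^{-k}$.

A $k$-block $u$ satisfies $\|\Delta^Lu\|_r\le C2^{2Lk}\|u\|_r$. It can also be written $u=\Delta^L\tilde u$ with $\|\tilde u\|_r\le C2^{-2Lk}\|u\|_r$. Hence its $l$-th Littlewood–Paley piece has $L^r$ norm at most $C2^{-2L|k-l|}\|u\|_r$. For $L$ large, Young's inequality gives, for $k$-blocks $u_k$,
$$\Big\|\sum_k u_k\Big\|_B\le C\|(\sigma_k\|u_k\|_r)_k\|_s.\tag{7}$$

**Lemma 6.** Let $Q$ be a cube of side $2^{-j}$, and let $(y_k)_{k\ge j+2}$ be nonnegative and finitely supported. There are $k$-blocks $u_k$, built on cubes contained in $Q$, such that $u=\sum u_k$ satisfies
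$$2^{k\kappa}\|u_k\|_r\le Cy_k,\qquad2^{jd/p}\|u\|_p\ge c2^{jd/v}\|y\|_{e_0}.$$

*Proof.* In each case below, the first inequality follows directly from the construction.

If $p=\infty$, let $u_k$ be $y_k$ times the atom centred at the centre of $Q$. At that point, $u=\|y\|_1$.

If $r<p<\infty$, choose disjoint cubes in $Q$, one of each side $2^{-k}$ with $k\ge j+2$. Let $u_k$ be $2^{kd/p}y_k$ times the corresponding atom. Then $\|u\|_p=\|\chi\|_p\|y\|_p$.

In the remaining cases $v=r$ and $\kappa=0$, and we use $2^{jd/p}\|u\|_p\ge2^{jd}\|u\|_1$.

If $r\ge2$, let $g_k$ be the sum of the atoms of a tiling of $Q$ by cubes of side $2^{-k}$. Put $u_k=\pm2^{jd/r}y_kg_k$. By the inequalities of Khintchine and Minkowski, some choice of signs gives
$$\|u\|_1\ge c\Big(\sum_k\|u_k\|_1^2\Big)^{1/2}\ge c2^{jd/r-jd}\|y\|_2.$$

If $r<2$ and $y\ne0$, cut $Q$ into parallel slabs, the $k$-th of width $2^{-j}y_k^r/\|y\|_r^r$. Discard the $k$-th slab if its width is less than $2^{-k}$. This discards at most half of $Q$. If the $k$-th slab remains, fill at least half of it with cubes of side $2^{-k}$, and let $u_k$ be $2^{jd/r}\|y\|_r$ times the sum of their atoms. Then $\|u\|_1\ge c2^{jd/r-jd}\|y\|_r$. ∎

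Neither (7) nor Lemma 6 uses $\beta\in\ell^t$. If $B\subset L^p_{\rm loc}$, they combine with the closed graph theorem to give $\|y\|_{e_0}\le C\|y/\beta\|_s$, and hence $\beta\in\ell^t$. This completes the proof of the equivalence stated in §2.

**Proposition 7.** For each integer $l\ge0$ there is $c_l'>0$ with the following property. Let $j\ge1$, and let $Q_1,\dots,Q_N$ be non-overlapping cubes of side $2^{-j-l}$, where $N\le2^{jd}$. Then there are smooth functions $u^i$ supported inside $Q_i$ such that
$$\Big\|\sum_iu^i\Big\|_B\le1,\qquad2^{jd/p}\|u^i\|_p=c_l'\,j^{-1}\Omega_j(N)\quad\text{for all }i.$$

*Proof.* All sequences here are indexed by $k\ge j+l+2$. Write $\beta^*_n=\beta^*_{j+l+2,n}$ and $\Phi=\Phi_{j+l+2}(N)\asymp\Phi_j(N)$. For finitely supported nonnegative sequences $y^1,\dots,y^N$ with $\|y^i\|_{e_0}=1$, define the cost
$$\mathcal C=\big\|\big(\beta_k^{-1}\|(y^i_k)_i\|_r\big)_k\big\|_s.$$
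Apply Lemma 6 in each $Q_i$, and scale the resulting functions down so that $2^{jd/p}\|u^i\|_p=c2^{jd/v}$. By (7), $\|\sum u^i\|_B\le C\mathcal C$. So it suffices to achieve $\mathcal C\le CjN^{1/r}/\Phi$.

If $a=0$, then $\Phi=\|(\beta_k)_{k\ge j+l+2}\|_t$. The converse Hölder inequality provides $y$ with $\|y\|_{e_0}=1$ and $\|y/\beta\|_s\le2/\Phi$. Take every $y^i$ equal to $y$.

Suppose $a>0$. Then $r<p<\infty$, $e_0=p$ and $a+1/t=1/r-1/s$. We have $\Phi\le(1+\log N)H+H'$, where
$$H=\max_{n\le N}n^{a+1/t}\beta_n^*,\qquad H'=N^a\|(\beta^*_n)_{n>N}\|_t.$$
It therefore suffices to achieve each of the costs $CN^{1/r}/H$ and $CN^{1/r}/H'$.

For the first, let $n$ attain the maximum, and choose $n$ indices $k$ with $\beta_k\ge\beta_n^*/2$. Let each $y^i$ be the unit vector at one of these indices, using each index at most $2N/n$ times. Then
$$\mathcal C\le2(\beta_n^*)^{-1}n^{1/s}(2N/n)^{1/r}\le4N^{1/r}/H.$$

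If $t=\infty$, then $H'\le H$ and we are done. Otherwise $e=p$, and we can enumerate the indices so that $\beta_{k_n}=\beta_n^*$. Choose $m_0$ so large that $\Sigma=\sum_{m=1}^{m_0}(\beta^*_{mN})^t$ satisfies $2N\Sigma\ge\sum_{n>N}(\beta_n^*)^t$. For $1\le m\le m_0$, give $y^i$ the value $\Sigma^{-1/p}(\beta^*_{mN})^{t/p}$ at the index $k_{i+(m-1)N}$. Set all other entries to zero. Then $\|y^i\|_p=1$, and each index is used at most once. Since $t/p-1=t/s$,
$$\mathcal C\le\Sigma^{-1/p}(N\Sigma)^{1/s}=N^{1/p}(N\Sigma)^{-1/t}\le2N^{1/r}/H'.\qquad∎$$

## 4. The prevalent set

### 4.1. Pulses at random positions

Put $\Gamma_k=k^{12}\Omega_k(2^{kd})$ and $\Gamma'_k=2^d\Gamma_{k-1}$. Proposition 5 with $N=k^{-10}2^{kd}$, together with (1), gives
$$|\{x:O_kf(x)>\Gamma_k\}|\le k^{-10}\qquad(k\ge k_0),\tag{8}$$
where $k_0$ depends on $f$ only through a bound for $\|f\|_B$.

Call a pair of integers $(j,m)$ *allowed* if $\sqrt j\le m<j$. For such a pair, put
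$$A_{j,m}=c_3'\,j^{-4}\,\Omega_j(2^{md}).$$
A cube $R\in\Lambda_{j+3}$ is *$(j,m)$-good* for $f$ if:

* **(G1)** $O_jf\ge c_0A_{j,m}-\Gamma'_j$ on $R$;
* **(G2)** $O_kf\le A_{j,m}2^{(k-j)d/p}+\Gamma'_k$ on $R$, for $m<k\le j+1$;
* **(G3)** the set $G(R)=\{x\in R:O_kf(x)\le\Gamma_k\text{ for all }k>j\}$ has measure at least $|R|/2$.

An *$m$-cell* is a cube of $\Lambda_m$ contained in $[0,1]^d$.

**Proposition 8.** A prevalent $f$ has the following property. For every allowed pair $(j,m)$ with $j$ large enough, all but at most $2^{md}/j$ of the $m$-cells contain a $(j,m)$-good cube.

*Proof.* Conditions (G1)–(G3) are closed conditions on $f$; for (G3), use Fatou's lemma. So the property defines a Borel set.

For each allowed pair put $\ell=2^{-j-3}$. Choose a subcube of $[0,2^{-m}]^d$ from $\Lambda_{j+3}$ uniformly at random, independently for different pairs. Copy it by translation into every $m$-cell, and call the $2^{md}$ copies *targets*. To a target $R$ associate the cube $R'=R+(5\ell,0,\dots,0)$.

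Apply Proposition 7 to the cubes $R'$ and multiply by $j^{-3}$. This gives a function $g_{j,m}$ supported in their union, with
$$\|g_{j,m}\|_B\le j^{-3},\qquad2^{jd/p}\|g_{j,m}\|_{L^p(R')}=A_{j,m}.$$
The series $F=\sum g_{j,m}$ converges uniformly on a product of finite sets, so its law is compactly supported.

Let $x$ belong to a target $R$. In the sup norm, every point of $R'$ is at distance between $4\ell$ and $6\ell$ from $x$. The other supporting cubes are at distance at least $2^{-m}-6\ell\ge2^{-m-1}$. With (3), this gives
$$O_jg_{j,m}(x)\ge c_0A_{j,m},\qquad O_kg_{j,m}(x)\le\begin{cases}A_{j,m}2^{(k-j)d/p}&\text{if }m<k\le j,\\0&\text{if }k>j.\end{cases}\tag{9}$$

Fix $f_0\in B$ and an allowed pair with $j$ large. Put $f=f_0+F$ and $f'=f-g_{j,m}$. Then $f'$ is independent of the targets of this pair, and $\|f'\|_B\le\|f_0\|_B+2$. By (8), the set
$$W=\bigcup_{k\ge m}\{x:O_kf'(x)>\Gamma_k\}$$
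has measure at most $Cm^{-9}\le Cj^{-9/2}$.

Any target with $|R\cap W|\le|R|/2$ is good for $f$. Indeed, applying (2) with a point $y\in R\setminus W$ gives $O_kf'\le\Gamma'_k$ on $R$ for $m<k\le j+1$. Then (9) yields (G1), (G2) and $R\setminus W\subset G(R)$.

Each target is uniformly distributed among the subcubes of its cell. Hence
$$\mathbb E\Big[\sum_R\frac{|R\cap W|}{|R|}\ \Big|\ f'\Big]\le2^{md}|W|.$$
By Markov's inequality, the probability that more than $2^{md}/j$ targets fail to be good is at most $Cj^{-7/2}$. This is summable over allowed pairs, and the Borel–Cantelli lemma finishes the proof. ∎

### 4.2. A lower bound at every point

The next argument uses independent amplitudes, following [8].

**Proposition 9.** Let $\varepsilon>0$. For a prevalent $f$ and all large $j$, we have $O_jf\ge2^{-\varepsilon j}\Omega_j(2^{jd})$ on $[0,1]^d$.

*Proof.* The property is Borel. Choose $l$ with $\varepsilon2^{ld}>d$. Split each $j$-cell $\lambda$ into cubes $\lambda^i\in\Lambda_{j+l}$, $1\le i\le2^{ld}$. For each $i$, apply Proposition 7 with $N=2^{jd}$, using one dyadic child of each $\lambda^i$. Call the resulting sum $g^i_j$. Let $F=\sum_{j,i}j^{-2}\xi_j^ig_j^i$, where the $\xi^i_j$ are independent and uniform on $[0,1]$.

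Fix $f_0$ and a $j$-cell $\lambda$, and condition on the variables of all other generations. Suppose the required bound fails for $f=f_0+F$ at some point of $\lambda$. Then for every $i$,
$$2^{jd/p}\inf_{\deg P<M}\|f-P\|_{L^p(\lambda^i)}<2^{-\varepsilon j}\Omega_j(2^{jd}).$$
The $i$-th condition involves only $\xi^i_j$. By (3) and the triangle inequality, it confines $\xi_j^i$ to a set of diameter at most $Cj^32^{-\varepsilon j}$. So the probability of failure in some $j$-cell is at most $2^{jd}(Cj^32^{-\varepsilon j})^{2^{ld}}$, which is summable. ∎

Let $\mathcal G$ be the set of $f$ all of whose integer translates have the properties in Propositions 8 and 9, for every integer $M>\max(0,\overline s(\sigma))$ and every rational $\varepsilon>0$. This set is prevalent. Its definition involves neither $q$ nor any modulus.

## 5. Cantor sets with prescribed oscillations

**Lemma 10.** Let $f\in\mathcal G$, and let $U$ be nonempty and open. Let $(j_n,m_n)$ be allowed pairs with $j_n\to\infty$ and $dm_n/j_n\to\alpha$, and put $A_n=A_{j_n,m_n}$. After passing to a subsequence, there is a nonempty compact set $K\subset U$ with $\dim_HK\ge\alpha$ and $\dim_PK=d$ such that, on $K$ and for all $n$,
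$$O_{j_n}f\ge c_0A_n-\Gamma'_{j_n},\qquad O_kf\le\begin{cases}\Gamma'_k+A_n2^{(k-j_n)d/p}&\text{if }m_n<k\le j_n+1,\\ \Gamma'_k&\text{if }j_n+1<k\le m_{n+1}.\end{cases}\tag{10}$$

*Proof.* We may assume $U\subset[0,1]^d$. Put $\ell_n=2^{-j_n-3}$. Pass to a subsequence for which $j_1$ is large, $m_{n+1}\ge n(j_n+5)$ and $j_{n+1}\ge4\ell_n^{-d}$. By Proposition 8, $U$ contains a $(j_1,m_1)$-good cube. This cube is stage 1.

Let $R$ be a cube of stage $n$, and write $m=m_{n+1}$. By (G3), at least $\frac12\ell_n^d2^{md}$ of the $m$-cells in $R$ meet $G(R)$. At most $2^{md}/j_{n+1}\le\frac14\ell_n^d2^{md}$ of these contain no $(j_{n+1},m)$-good cube. Select exactly $\frac14\ell_n^d2^{md}$ of the others, and one good cube in each. These cubes are the children of $R$. Let $K$ be the intersection of the stages.

The first two bounds in (10) are (G1) and (G2). Every $x\in K$ is within $2^{-m_{n+1}}$ of a point of $G(R)$, for some cube $R$ of stage $n$. The third bound thus follows from (2).

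Distribute unit mass equally among children, and let $\mu$ be the resulting measure on $K$. The mass $\mu_n$ assigned to a cube of stage $n$ satisfies
$$\mu_{n+1}=4\mu_n\ell_n^{-d}2^{-m_{n+1}d}\le2^{-m_{n+1}(d-o(1))}.$$
Since $\mu(Q(x,2^{-m_n}))\le4^d\mu_n$, the upper local dimension of $\mu$ is at least $d$ everywhere on $K$. Hence $\dim_PK=d$ [6].

If $\alpha=0$ we are done. Otherwise fix $0<\alpha'<\alpha$, so that $\mu_n\le\ell_n^{\alpha'}$ for large $n$. Let $\lambda\in\Lambda_k$ with $j_n+3\le k\le j_{n+1}+3$, and consider the total mass of the cubes of stage $n+1$ contained in $\lambda$.

* If $k\le m_{n+1}$, this mass is at most $4\mu_n(2^{-k}/\ell_n)^d\le4\cdot2^{-k\alpha'}$.
* If $k\ge m_{n+1}$, it is at most $\mu_{n+1}\le2^{-k\alpha'}$.

Thus $\mu(Q(x,2^{-k}))\le C2^{-k\alpha'}$, and the mass distribution principle gives $\dim_HK\ge\alpha'$. ∎

**Lemma 11.** Let $r<\infty$ and $0<\delta(\gamma)<d$. Then $\gamma_k\Gamma'_k$ decays exponentially. Moreover, there is a sequence of allowed pairs $(j,m)$ with $j\to\infty$, $dm/j\to\delta(\gamma)$ and $1\le\gamma_jA_{j,m}\le2^d$.

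*Proof.* The first claim follows from $Z_\gamma(d)<0$.

Take $0<\alpha<\delta(\gamma)<\alpha'<d$, so that $Z_\gamma(\alpha)>0>Z_\gamma(\alpha')$. For infinitely many $j$,
$$\gamma_jA_{j,\lfloor j\alpha/d\rfloor}\ge1>\gamma_jA_{j,\lceil j\alpha'/d\rceil}.$$
By (1), $1\le A_{j,m}/A_{j,m+1}\le2^d$. So some intermediate $m$ satisfies $1\le\gamma_jA_{j,m}\le2^d$. Now let $\alpha,\alpha'\to\delta(\gamma)$. ∎

## 6. Proofs of Theorems 1–3

Since $\underline s(\gamma)>-d/p$, every modulus satisfies
$$\sum_{k\le j+1}\gamma_k2^{(k-j)d/p}\le C_\gamma\gamma_j.\tag{11}$$

**Proof of Theorem 2.** Take $M>\overline s(\gamma)$. Part (a) follows from Proposition 5 with $N=1$ and from Proposition 9.

For (b), we may assume $0\le\delta(\gamma)<\alpha<d$. By Proposition 5, outside fewer than $2^{j\alpha}$ cubes of $\Lambda_j$ we have
$$\gamma_jO_jf\le Cj\gamma_j\Omega_j(2^{j\alpha})\|f\|_B.$$
The right side decays exponentially, since $Z_\gamma(\alpha)<0$. So every point of $S_q(f,\gamma)$ lies in exceptional cubes of infinitely many generations. The set of such points has Hausdorff dimension at most $\alpha$.

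For (c), apply Lemma 10 to the pairs given by Lemma 11. By (10) and (11), $\gamma_kO_kf$ is bounded on $K$, while $\gamma_{j_n}O_{j_n}f\ge c_0-o(1)$ there. Hence $K\subset X(f,\gamma)\cap U$. Since $X(f,\gamma)\subset S_1(f,\gamma)$, part (b) gives the matching upper bound.

Finally, the modulus $\gamma'_j=\gamma_j/(1+j)$ satisfies $\delta(\gamma')=\delta(\gamma)$ and $X(f,\gamma')\subset S_q(f,\gamma)$. This proves the claim for $S_q(f,\gamma)$. ∎

**Proof of Theorem 3.** The spaces $T^{\gamma^{(h)}}_{p,q}(x)$ decrease as $h$ increases. So (a), (c) and the upper bound in (b) follow from Theorem 2(a) and (b).

For the lower bound in (b), take $h_n\downarrow h$ with $0<\delta(h_n)<d$. Fix $M$ larger than $\overline s(\gamma^{(h')})$ for all $h'\le h_1$. By Lemma 11, choose allowed pairs with $j_n\to\infty$ and
$$|dm_n/j_n-\delta(h_n)|<1/n,\qquad1\le\gamma^{(h_n)}_{j_n}A_n\le2^d.$$
Take $j_n$ so large that also
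$$\gamma^{(h_n)}_{j_n}\Gamma'_{j_n}\le c_0/2,\qquad\gamma^{(h_i)}_{j_n}\ge n\,\gamma^{(h_n)}_{j_n}\ \ (i<n),\qquad\gamma^{(h)}_{j_n}\le2^{-n}\gamma^{(h_n)}_{j_n}.$$
The last condition is omitted if $h=h_-$.

Let $K$ be given by Lemma 10, and let $x\in K$. For each $i$, $\gamma^{(h_i)}_{j_n}O_{j_n}f(x)\to\infty$ along the subsequence. Hence $h_f(x)\le h$. If $h>h_-$, then (10) and (11) give
$$\sum_k\gamma^{(h)}_kO_kf(x)\le C_x+\sum_k\gamma_k^{(h)}\Gamma'_k+C\sum_n\gamma^{(h)}_{j_n}A_n<\infty.$$
Thus $h_f=h$ on $K$, and $K$ has Hausdorff dimension at least $\delta(h+)$ and packing dimension $d$. ∎

**Proof of Theorem 1.** Put
$$\theta=\sigma_*-\kappa=-\limsup_j j^{-1}\log_2\beta_j.$$
Since $\beta\in\ell^t$, we have $\theta\ge0$ and $b\ge1/t$. We claim that, for $\alpha\ge0$,
$$\limsup_j\ j^{-1}\log_2\Phi_j(2^{j\alpha})=-\theta+\alpha\,(a+1/t-b)_+.\tag{12}$$
The left side is at least $-\theta$, because $\Phi_j\ge\beta_j$.

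If $\theta>0$, then $b=\infty$. For $0<\theta'<\theta$ we have $\beta^*_{j,n}\le C2^{-\theta'(j+n)}$, so $\Phi_j(N)\le C2^{-\theta'j}$. This proves (12) in this case.

Let $\theta=0$. If $b=1/t$, the upper bound in (12) follows from $\Phi_j(N)\le N^a\|\beta\|_t$. Otherwise, for $1/t<b'<b$ we have $\beta^*_{j,n}\le Cn^{-b'}$. Hence
$$\Phi_j(N)\le C(1+\log N)N^{(a+1/t-b')_+},$$
and we let $b'\uparrow b$.

For the lower bound we may assume $\alpha>0$ and $b<\infty$. If $b'>b$, then $\beta^*_{0,2n}\ge n^{-b'}$ for infinitely many $n$. For a large such $n$, put $j=\lceil\alpha^{-1}\log_2n\rceil$. Then $j\le n$ and $n\le2^{j\alpha}\le2^\alpha n$. For $i\le n$ we have $\beta^*_{j,i}\ge\beta^*_{0,i+j}\ge n^{-b'}$. Therefore $\Phi_j(2^{j\alpha})\ge cn^{a+1/t-b'}$. Letting $b'\downarrow b$ proves (12).

Next,
$$(a+1/t-b)_+=(1/r-1/s-b)_+=1/r-1/\rho.$$
For $a>0$, the first equality holds because $a+1/t=1/r-1/s$. For $a=0$, both sides vanish, since $b\ge1/t\ge1/r-1/s$.

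Substituting (12) into the definition of $Z$ for the ordinary scale gives
$$Z_{\gamma^{(h)}}(\alpha)=h-h_0-\alpha/\rho.$$
If $r<\infty$, then $\delta(h)=\rho(h-h_0)$ for $h\ge h_0$ and $\delta(h)=-\infty$ for $h<h_0$, and Theorem 3 applies. If $r=\infty$, apply Theorem 2(a). ∎

## 7. Proof of Theorem 4

Write $S(f)=S_q(f,\gamma)$ and $q_0=\min(q,r)$, and take $M>\overline s(\gamma)$.

**The case $w\in\ell^\tau$.** By (5) and (6),
$$\|(o_\lambda(f))_{\lambda\in\Lambda_j}\|_r\le C2^{jd/r}\Big(\sum_{k<j}2^{(k-j)M}\|f_k\|_r+\sum_{k\ge j}2^{(k-j)\kappa}\|f_k\|_r\Big)\le2^{jd/r}\sigma_j^{-1}\eta_j.$$
Here $\eta\in\ell^s$ by Young's inequality, because $\kappa<\underline s(\sigma)\le\overline s(\sigma)<M$.

Suppose the Borel set $S(f)$ has positive $\mathcal H^\psi$-measure. By Frostman's lemma [4], it carries a probability measure $\nu$ with $\nu(\lambda)\le C\psi(2^{-j})$ for all $\lambda\in\Lambda_j$. Then
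$$\|\gamma_jO_jf\|_{L^{q_0}(\nu)}\le\|\gamma_jO_jf\|_{L^r(\nu)}\le Cw_j\eta_j,$$
and $w\eta\in\ell^{q_0}$. Hence $f\in T^\gamma_{p,q}(x)$ for $\nu$-almost every $x$, a contradiction.

**The case $w\notin\ell^\tau$.** Choose a positive $\eta\in\ell^s$ with $\sum_j(w_j\eta_j)^{q_0}=\infty$. If $\psi(x)/x^d$ is bounded, then $\mathcal H^\psi$ is a multiple of Lebesgue measure, and we may take $\psi(x)=x^d$.

*Step 1: a measure.* Fix $R\in\Lambda_i$. For $j\ge i$, let $n_j$ be the largest power of 2 not exceeding $\psi(2^{-i})/\psi(2^{-j})$. Then $n_{j+1}/n_j$ is an integer between $1$ and $2^d$. Starting from $R$, keep that many dyadic children of each kept cube of generation $j$, and distribute unit mass equally.

Call the resulting measure $\nu$. By the mass distribution principle, every Borel set $E$ with $\nu(E)=1$ satisfies
$$\mathcal H^\psi(E\cap R)\ge c\,\psi(2^{-i}),\tag{13}$$
where $c$ does not depend on $R$. If $\psi(x)=x^d$, then $\nu$ is normalized Lebesgue measure on $R$.

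*Step 2: marked cubes.* We choose numbers $z_j>0$ and mark $N_j$ kept cubes of generation $j$, in such a way that:

* $z_jN_j^{1/r}\le w_j\eta_jn_j^{1/r}$;
* $(z_j)_{j\in I(x)}\notin\ell^q$ for $\nu$-almost every $x$, where $I(x)$ is the set of generations in which $x$ lies in a marked cube.

If $q\le r$, mark all kept cubes and take $z_j=w_j\eta_j$.

If $q>r$, let $z_j\to\infty$ so slowly that $\pi_j=\min(1,(w_j\eta_j/z_j)^r)$ is not summable. Mark $N_j=\lfloor\pi_jn_j\rfloor$ cubes uniformly at random, independently in $j$. Since $\sum1/n_j<\infty$, we have $\sum N_j/n_j=\infty$. The second Borel–Cantelli lemma and Fubini's theorem provide a marking for which $I(x)$ is infinite $\nu$-almost everywhere.

*Step 3: one singular function.* Let $u_j$ be $z_j/\gamma_j$ times the sum of the atoms of the marked cubes of generation $j$. Then $\sigma_j\|u_j\|_r\le C\eta_j$. Since an atom is not a polynomial on its cube, $\gamma_jO_ju_j(x)\ge cz_j$ for $j\in I(x)$.

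Put $u=\sum\xi_ju_j$, where the $\xi_j$ are independent and uniform on $[0,1]$. The series converges in $L^r$, and $u\in B$ by (7). Conditioning on the other variables and using the seminorm property gives
$$\mathbb P\big(\gamma_jO_ju(x)\le\varepsilon z_j\big)\le C\varepsilon\qquad(j\in I(x)).$$

Suppose that, for some finite $Y$, the event $\|(\gamma_jO_ju(x))_j\|_q\le Y$ has probability $\pi>0$. Take $\varepsilon=\pi/(2C)$. For each $j\in I(x)$, this event and $\{\gamma_jO_ju(x)>\varepsilon z_j\}$ hold together with probability at least $\pi/2$. If $q<\infty$, integration gives $\sum_{j\in I(x)}(\varepsilon z_j)^q\le2Y^q$. If $q=\infty$, we get $\sup_{j\in I(x)}\varepsilon z_j\le Y$.

By Step 2, this is impossible for $\nu$-almost every $x$. By Fubini's theorem we can therefore fix $u\in B$ with $\nu(S(u))=1$.

*Step 4: prevalence.* The space $T^\gamma_{p,q}(x)$ is linear. So for $f_0\in B$ and $x\in S(u)$, at most one $\xi\in[0,1]$ satisfies $x\notin S(f_0+\xi u)$. By Fubini's theorem, the Borel set $\{f:\nu(S(f))=1\}$ is prevalent.

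Intersect these sets over all dyadic cubes $R$. If $\psi(x)=x^d$, the set $S(f)$ then has full Lebesgue measure. Otherwise, let $U$ be nonempty and open, and sum (13) over the cubes of $\Lambda_i$ contained in $U$. These cubes have bounded overlap, so for large $i$,
$$\mathcal H^\psi(S(f)\cap U)\ge c_U2^{id}\psi(2^{-i}).$$
The right side tends to infinity. Hence $\mathcal H^\psi(S(f)\cap U)=\infty=\mathcal H^\psi(U)$. ∎
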